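\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cat}[1]{\mathcal{#1}}

\begin{document}

\title[The Krull--Schmidt theorem for bicategories]{A short proof of the Krull--Schmidt theorem for bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dell'Ambrogio proved that, in an additive bicategory, decompositions into strongly indecomposable objects are unique. We deduce this in a few lines from the relations defining a direct sum, without adjunctions, completions or induction. The argument also identifies the summands compatibly with their inclusions and projections, and it works under a weaker hypothesis.
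\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section{Introduction and results}
\label{sec:intro}
%------------------------------------------------------------------------------

According to the classical Krull--Schmidt theorem, a finite direct sum of objects with local endomorphism rings determines its summands up to order and isomorphism; see for instance~\cite{Kra15}. Dell'Ambrogio~\cite{Del21} established the analogous result one categorical level higher, and applied it to Mackey 2-motives, to module categories over finite tensor categories and to several other kinds of 2-representations. This note gives an elementary proof of his theorem.

\begin{center} $*\;*\;*$ \end{center}

An object $Y$ of an additive bicategory is called \emph{strongly indecomposable} if it is nonzero and the ring $\End(\Id_Y)$ of 2-cells $\Id_Y\Rightarrow\Id_Y$ has no idempotents besides $0$ and~$1$. The remaining terms are recalled in Section~\ref{sec:prelims}. The result in question is \cite[Thm.\,4.3]{Del21}:

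\begin{Thm*}[See Theorem~\ref{Thm:main}]
In an additive bicategory, let
\[
Y_1\oplus\cdots\oplus Y_n\;\simeq\; X\;\simeq\; Z_1\oplus\cdots\oplus Z_m
\]
with all $Y_k$ and $Z_\ell$ strongly indecomposable. Then $n=m$, and some permutation $\sigma$ satisfies $Y_k\simeq Z_{\sigma(k)}$ for every~$k$.
\end{Thm*}

The idea is as follows. For each pair $(k,\ell)$, passing through $X$ gives 1-cells $F\colon Y_k\to Z_\ell$ and $G\colon Z_\ell\to Y_k$. Both $GF$ and $FG$ are direct summands of an identity 1-cell, so each is either zero or the whole identity. They must fall on the same side of this alternative, because
\begin{equation}\label{eq:key}
(GF)(GF)\cong G(FG)F \qquad\text{and}\qquad (FG)(FG)\cong F(GF)G .
\end{equation}
This produces the permutation and all the equivalences at once.

Let us compare this with earlier work.

There are two proofs in~\cite{Del21}. Both rely on modifying the 2-cells of a direct sum so that inclusions and projections become two-sided adjoints \cite[Prop.\,3.1]{Del21}. The first then shows that a summand of $X$ can be recovered from its idempotent in $\End(\Id_X)$ \cite[Lem.\,3.12, Prop.\,3.13]{Del21}, and matches up primitive idempotents. The second embeds the bicategory in its block completion and, imitating the classical proof, expands $\Id_{Y_1}$ to find an $\ell$ for which $GF$ is an equivalence. It goes on to make $FG$ an idempotent monad and comonad, splits off a corresponding object \cite[Lem.\,6.1, Prop.\,6.2]{Del21}, cancels one summand and proceeds by induction. We keep only the expansion of the identity. Once it is performed on both sides, \eqref{eq:key} replaces all the other steps, and no diagram of 2-cells has to be checked.

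The closest precedent is the semisimple case, due to Douglas and Reutter \cite[Prop.\,1.2.21]{DR18}; see also D\'ecoppet \cite[Prop.\,1.1.7]{Dec21}. As Johnson-Freyd and Reutter point out in~\cite{JFR21}, the proof in~\cite{DR18} shows that the 1-cells $F$ form a permutation matrix of equivalences. Thus the idea of reading $\sigma$ off this matrix is not ours, and neither is the form of Corollary~\ref{Cor:summands}. In those papers, however, Hom categories are semisimple, all 1-cells have adjoints, and nonzero 1-cells between simple objects have nonzero composites. None of this holds in general (cf.\ Example~\ref{Exa:modules}). Our contribution is to observe that, thanks to~\eqref{eq:key}, none of it is needed.

There is also a decategorified precedent. An invertible matrix over $\mathbb N$ is a permutation matrix, and similar rigidity is known for matrices and modules over semirings without zero sums \cite{Tan07,DO09,IKR15}. Isomorphism classes of 1-cells behave in the same way, since $E\oplus E'\cong0$ forces $E\cong E'\cong 0$. Morphisms of an additive 1-category can cancel each other, which is why the classical theorem takes more work.

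The proofs below use no results from the works just cited.

%------------------------------------------------------------------------------
\section{Preliminaries on additive bicategories}
\label{sec:prelims}
%------------------------------------------------------------------------------

The definitions in this section are those of \cite[\S2 and Def.\,4.1]{Del21}.

\begin{Conv}
We write $\cong$ for isomorphism of 1-cells and $\simeq$ for equivalence of objects. A 1-cell $F\colon Y\to Z$ is an \emph{equivalence} if $GF\cong\Id_Y$ and $FG\cong\Id_Z$ for some $G\colon Z\to Y$. As we only compute with 1-cells up to isomorphism, brackets in composites may be moved or omitted.
\end{Conv}

\begin{Def}
A \emph{locally additive} bicategory is one with additive Hom categories in which composing with a fixed 1-cell, on either side, is an additive functor. In particular, composition distributes over finite direct sums of 1-cells, and any composite with a zero factor is zero.
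\end{Def}

\begin{Def}\label{Def:sum}
In a locally additive bicategory, a \emph{direct sum decomposition} $X\simeq Y_1\oplus\cdots\oplus Y_n$ is given by 1-cells $I_k\colon Y_k\to X$ and $P_k\colon X\to Y_k$ with
\begin{equation}\label{eq:sum}
P_kI_k\cong\Id_{Y_k},\qquad
P_jI_k\cong0\quad(j\neq k),\qquad
\bigoplus_{k=1}^n I_kP_k\cong\Id_X .
\end{equation}
The bicategory is \emph{additive} if every finite family of objects has such a direct sum.
\end{Def}

\begin{Rem}\label{Rem:zero}
The relations \eqref{eq:sum} survive composition with an equivalence $X\simeq X'$ and its quasi-inverse, so there is no difference between being a direct sum and being equivalent to one. For $n=0$ they read $\Id_X\cong0$. This holds precisely when every 1-cell into or out of $X$ is zero, that is, when $X$ is a zero object.
\end{Rem}

\begin{Def}
An object $Y$ is \emph{strongly indecomposable} if it is nonzero and the ring $\End(\Id_Y)$ is connected, meaning that its only idempotents are $0$ and~$1$.
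\end{Def}

This hypothesis enters only through the following standard fact.

\begin{Lem}\label{Lem:one}
If $Y$ is strongly indecomposable and $\Id_Y\cong E_1\oplus\cdots\oplus E_r$, then exactly one $E_i$ is nonzero, and that one is isomorphic to~$\Id_Y$.
\end{Lem}

\begin{proof}
Let $e_j\in\End(\Id_Y)$ be the projector onto $E_j$; it vanishes if and only if $E_j\cong 0$. As $\Id_Y\not\cong0$ by Remark~\ref{Rem:zero}, some $e_i$ is nonzero, and then $e_i=1$ by connectedness. For $j\neq i$ we get $e_j=e_je_i=0$. Hence $E_j\cong0$ for all $j\ne i$, and $E_i\cong\Id_Y$.
\end{proof}

%------------------------------------------------------------------------------
\section{Uniqueness of decompositions}
\label{sec:uniqueness}
%------------------------------------------------------------------------------

We work in a locally additive bicategory; no direct sums of objects need exist other than the given ones.

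\begin{Thm}\label{Thm:main}
Let $X\simeq Y_1\oplus\cdots\oplus Y_n$ and $X\simeq Z_1\oplus\cdots\oplus Z_m$ be direct sum decompositions with all $Y_k$ and $Z_\ell$ strongly indecomposable. Then there is a bijection $\sigma\colon\{1,\dots,n\}\to\{1,\dots,m\}$ such that $Y_k\simeq Z_{\sigma(k)}$ for every~$k$.
\end{Thm}

\begin{proof}
Let $I_k,P_k$ and $J_\ell,Q_\ell$ be the inclusions and projections of the two decompositions, and put
\[
F_{\ell k}:=Q_\ell I_k\colon Y_k\to Z_\ell,
\qquad
G_{k\ell}:=P_kJ_\ell\colon Z_\ell\to Y_k .
\]
Inserting $\Id_X\cong\bigoplus_\ell J_\ell Q_\ell$ in the middle of $P_kI_k$, and $\Id_X\cong\bigoplus_kI_kP_k$ in the middle of $Q_\ell J_\ell$, we obtain
\begin{equation}\label{eq:expand}
\Id_{Y_k}\cong\bigoplus_{\ell=1}^m G_{k\ell}F_{\ell k}
\qquad\text{and}\qquad
\Id_{Z_\ell}\cong\bigoplus_{k=1}^n F_{\ell k}G_{k\ell} .
\end{equation}
By Lemma~\ref{Lem:one}, each of these sums has exactly one nonzero term, and that term is isomorphic to the identity. So if $G_{k\ell}F_{\ell k}\not\cong0$, then
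\[
G_{k\ell}(F_{\ell k}G_{k\ell})F_{\ell k}
\;\cong\;(G_{k\ell}F_{\ell k})(G_{k\ell}F_{\ell k})
\;\cong\;\Id_{Y_k}\;\not\cong\;0 ,
\]
whence $F_{\ell k}G_{k\ell}\not\cong0$. Exchanging the two decompositions gives the converse. Thus
\[
\{(k,\ell)\mid G_{k\ell}F_{\ell k}\not\cong0\}
\;=\;
\{(k,\ell)\mid F_{\ell k}G_{k\ell}\not\cong0\} .
\]
Each $k$ occurs in exactly one pair on the left, and each $\ell$ in exactly one pair on the right, so this set is the graph of a bijection~$\sigma$. For $\ell=\sigma(k)$ we have $G_{k\ell}F_{\ell k}\cong\Id_{Y_k}$ and $F_{\ell k}G_{k\ell}\cong\Id_{Z_\ell}$, that is, $Y_k\simeq Z_\ell$.
\end{proof}

The theorem is now proved, and the rest of the note consists of complements. The proofs in \cite{Del21} yield a little more than its statement: $Y_k$ and $Z_{\sigma(k)}$ are equivalent \emph{as direct summands of~$X$}, meaning that the equivalence commutes with the projections up to isomorphism \cite[Def.\,3.6]{Del21}. We recover this as well.

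\begin{Cor}\label{Cor:summands}
With the above notation, $F_{\ell k}\cong0$ whenever $\ell\neq\sigma(k)$, and the equivalences $F_k:=F_{\sigma(k)k}\colon Y_k\to Z_{\sigma(k)}$ satisfy
\[
F_kP_k\cong Q_{\sigma(k)}
\qquad\text{and}\qquad
J_{\sigma(k)}F_k\cong I_k .
\]
\end{Cor}

\begin{proof}
For $j\neq k$ we have $0\cong P_jI_k\cong\bigoplus_\ell G_{j\ell}F_{\ell k}$, so the term $G_{j\sigma(j)}F_{\sigma(j)k}$ is zero. Since $G_{j\sigma(j)}$ is an equivalence, $F_{\sigma(j)k}\cong0$. This is the first claim, and it gives
\[
Q_{\sigma(k)}\cong\bigoplus_j (Q_{\sigma(k)}I_j)P_j\cong F_kP_k ,
\qquad
I_k\cong\bigoplus_\ell J_\ell(Q_\ell I_k)\cong J_{\sigma(k)}F_k . \qedhere
\]
\end{proof}

\begin{Rem}\label{Rem:weaker}
The conclusion of Lemma~\ref{Lem:one} just says that $\Id_Y$ is a nonzero indecomposable object of the additive category of 1-cells $Y\to Y$. Hence Theorem~\ref{Thm:main} and Corollary~\ref{Cor:summands} hold, with the same proofs, as soon as all $Y_k$ and $Z_\ell$ have this property. It is condition~(2) of \cite[Cor.\,5.4]{Del21}, and it is strictly weaker than strong indecomposability (Example~\ref{Exa:matrices}).
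\end{Rem}

%------------------------------------------------------------------------------
\section{Examples}
\label{sec:examples}
%------------------------------------------------------------------------------

We end with three elementary examples which delimit the argument and its hypotheses.

\begin{Exa}\label{Exa:modules}
Let $K$ be a field. In the 2-category of additive categories, $\Mod K$ and $\Mod K[x]$ are strongly indecomposable, since their identity functors have endomorphism rings $K$ and~$K[x]$. Tensoring over $K[x]$ with $K[x]/(x)$ and with $K[x]/(x-1)$ defines two nonzero endofunctors of $\Mod K[x]$ whose composite is zero. Moreover, the functors $F(V)=K[x]\otimes_KV$ and $G(M)=M/xM$ satisfy $GF\cong\Id$, although $G$ kills $K[x]/(x-1)$. So 1-cells between strongly indecomposable objects can be zero divisors, and can be invertible on one side only. In the proof of Theorem~\ref{Thm:main}, the latter is ruled out by using both halves of~\eqref{eq:expand}.
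\end{Exa}

\begin{Exa}\label{Exa:matrices}
For a nonzero commutative ring $R$, let $\cat M_R$ be the following variant of the 2-vector spaces of Kapranov and Voevodsky~\cite{KV94}. The objects are the integers $n\geq0$, a 1-cell $n\to m$ is an $m\times n$ matrix of finitely generated free $R$-modules, and a 2-cell is a matrix of $R$-linear maps. The 1-cells compose by matrix multiplication, using $\oplus$ and~$\otimes_R$. This bicategory is additive, with $n\oplus m\simeq n+m$. The 1-cell $\Id_1=R$ has rank one, so it is indecomposable among free modules, and Remark~\ref{Rem:weaker} applies to the object~$1$. But $\End(\Id_1)\cong R$, so this object is not strongly indecomposable when, say, $R=\mathbb Z\times\mathbb Z$.
\end{Exa}

\begin{Exa}
It would not suffice to assume that the \emph{objects} $Y_k$ and $Z_\ell$ are indecomposable, that is, nonzero and not direct sums of two nonzero objects. Indeed, taking ranks turns an equivalence $n\simeq m$ in $\cat M_R$ into an invertible integer matrix, so it forces $n=m$. The full sub-bicategory of $\cat M_R$ on the objects $n\neq1$ is still additive. In it, $2$ and $3$ are indecomposable and $2\oplus2\oplus2\simeq3\oplus3$.
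\end{Exa}

\begin{thebibliography}{JFR21}

\bibitem[D\'ec21]{Dec21}
T.~D. D\'ecoppet, \emph{Compact semisimple 2-categories}, arXiv:2111.09080.

\bibitem[Del21]{Del21}
I.~Dell'Ambrogio, \emph{On Krull--Schmidt bicategories}, arXiv:2111.06965.

\bibitem[DO09]{DO09}
D.~Dol\v{z}an and P.~Oblak, \emph{Invertible and nilpotent matrices over antirings}, Linear Algebra Appl. \textbf{430} (2009), 271--278.

\bibitem[DR18]{DR18}
C.~L. Douglas and D.~J. Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[IKR15]{IKR15}
Z.~Izhakian, M.~Knebusch and L.~Rowen, \emph{Decompositions of modules lacking zero sums}, arXiv:1511.04041.

\bibitem[JFR21]{JFR21}
T.~Johnson-Freyd and D.~Reutter, \emph{Minimal nondegenerate extensions}, arXiv:2105.15167.

\bibitem[KV94]{KV94}
M.~M. Kapranov and V.~A. Voevodsky, \emph{2-categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. \textbf{56}, Part~2, Amer. Math. Soc., 1994, 177--259.

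\bibitem[Kra15]{Kra15}
H.~Krause, \emph{Krull--Schmidt categories and projective covers}, Expo. Math. \textbf{33} (2015), 535--549.

\bibitem[Tan07]{Tan07}
Y.~Tan, \emph{On invertible matrices over antirings}, Linear Algebra Appl. \textbf{423} (2007), 428--444.

\end{thebibliography}

\end{document}
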